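\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=3pt,itemsep=2pt,parsep=2pt}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
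\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Vc}{V^{\mathrm{c}}}
\newcommand{\Vd}{V^{\mathrm{d}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title{The Exact Baire Class of Semimartingale Characteristics as Functions of the Probability Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neufeld and Nutz proved that the set $\fP_{sem}$ of semimartingale laws on Skorohod space is Borel, and that the characteristics $(B^P,C,\nu^P)$ have a version which is jointly Borel in the law, the path and time. We determine the exact Borel complexity in both statements. The set $\fP_{sem}$ is an $F_{\sigma\delta}$ and not a $G_{\delta\sigma}$. The characteristics have a version of Baire class three on all of $\fP_{sem}$. Neither $B^P$ nor $\nu^P$ has a version of class two, even on a suitable compact set of laws with absolutely continuous characteristics. The exact class of $C$ is two.
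\end{abstract}

\section{Introduction}\label{se:intro}

This paper determines how far the characteristics of a semimartingale are from being continuous functions of its law and its path. To fix ideas, let $X$ be the canonical process on the Skorohod space $\Omega$, and let $\fP_{sem}$ be the set of laws that make $X$ a semimartingale, with the topology of weak convergence. Each $P\in\fP_{sem}$ determines, up to a $P$-nullset, a triplet $(B^P,C,\nu^P)$. Neufeld and Nutz \cite[Theorem~2.5]{NN14} proved that $\fP_{sem}$ is a Borel set and that the triplets can be chosen so that
\begin{equation}\label{eq:map}
  (P,\omega,t)\mapsto \big(B^P_t(\omega),C_t(\omega),\nu^P(\omega)\big)
\end{equation}
is a Borel map.

Their theorem underlies the construction of nonlinear L\'evy processes \cite{NN17} and much of dynamic programming over sets of laws. Recently, Possama\"i, Rodrigues and Saplaouras \cite{PRS26} have followed the dependence on $P$ through further operations, including predictable projections and martingale representations. Results of this kind assert measurability without locating a level in the Borel hierarchy. Closedness and continuity, on the other hand, are known under uniform bounds or in finer topologies. Limits of laws satisfying Stricker's condition (UT) are semimartingale laws \cite{Stricker85,JMP89,Kiiski17}, a compactness criterion in terms of the characteristics is given in \cite{LiuNeufeld19}, and the discrete-time Doob decomposition is Lipschitz for the adapted Wasserstein distance \cite{BBP21}. The complexity of the static operation of disintegration has been studied in computable analysis \cite{AFR15}. We know of no earlier result on the Baire class of~\eqref{eq:map}.

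We show (Theorems~\ref{th:upper} and~\ref{th:lower}) that \emph{the smallest Baire class in which \eqref{eq:map} has a version is three}. Thus the drift can be obtained from jointly continuous functions of $(P,\omega,t)$ by three successive pointwise limits, simultaneously for all semimartingale laws, and it cannot be obtained by two. The upper bound requires no integrability and no condition on the jumps. The lower bound for the drift holds already for continuous It\^o processes. We also show that $\fP_{sem}$ is a complete $F_{\sigma\delta}$ set, and that the same is true of the set of laws with absolutely continuous characteristics.

The construction in \cite{NN14} passes to the limit in convex combinations of discrete Doob decompositions. We proceed differently: we fix countably many continuous processes and test them against the drift through optimal stopping problems, whose values are semicontinuous in $P$. The continuous part of the positive variation of the drift can be recognized from below, and its jumps from above. Each part is then of class three as a function with values in $[0,\infty]$. The delicate point is to obtain finite values, because the set where such a function is infinite is in general too complicated to be discarded. We resolve this by a variational formula which recovers the positive variation up to a factor of two and yields a finite majorant of lower complexity. The lower bound combines a diagonal argument with a filtering model in which information is released in lexicographic order. The latter device is in the spirit of the divergent two-parameter martingale of Dubins and Pitman \cite{DubinsPitman80}.

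Section~\ref{se:main} gives the setting and the results, and Section~\ref{se:aux} collects the tools. The sets of laws are treated in Section~\ref{se:Psem}. Section~\ref{se:drift} contains the central construction, which is applied to the three characteristics in Section~\ref{se:char}. Optimality is proved in Section~\ref{se:optimal}.

\section{Main Results}\label{se:main}

\subsection{Basic Definitions and Notation}

Let $\Omega$ be a separable metric space with Borel $\sigma$-field $\cF$ and a filtration $\F=(\cF_t)_{t\ge0}$, and let $X$ be an $\F$-adapted, $\R^d$-valued process with c\`adl\`ag paths. The set $\fP(\Omega)$ of probability measures carries the topology of weak convergence, and its subsets carry the relative topology. We take $\cF_{0-}$ to be trivial and write $\cP$ for the predictable $\sigma$-field of $\F$. For $\fP\subseteq\fP(\Omega)$, a function on $\fP\times\Omega\times\R_+$ is \emph{jointly predictable} if it is $\cB(\fP)\otimes\cP$-measurable.

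Once $P$ is fixed, stopping times, martingales and predictability refer to the usual augmentation $\F^P_+$, and we often write $E$ for $E^P$. By \cite[Proposition~2.2]{NN14}, the semimartingale property and the characteristics of $X$ are the same in $\F$ and in $\F^P_+$. We use the general theory of processes as in \cite{DM82,JS03}. The \emph{drift} of a semimartingale with bounded jumps is the predictable finite variation part of its canonical decomposition. We write $H\cdot Y$ for integrals, $\Var(A)$ for the total variation process, $Z^*=\sup_t|Z_t|$ and $Z^*_{t-}=\sup_{s<t}|Z_s|$, with $Z^*_{0-}=0$.

Fix a continuous truncation function $h$ and let $\mu^X$ be the jump measure of $X$. Let $\fP_{sem}$ be the set of all $P$ under which $X$ is a semimartingale. For such $P$, the first characteristic is the drift of
\[
  \widetilde X=X-X_0-(x-h(x))*\mu^X,
\]
the second is the continuous part of $[X]$, and the third is the compensator of $\mu^X$. Let $\fP^{ac}_{sem}$ be the set of $P\in\fP_{sem}$ for which all three are $P$-a.s.\ absolutely continuous in time. Put $w(x)=|x|^2\wedge1$. As in \cite{NN14}, $\overline\cL$ is the space of measures $\nu$ on $\R_+\times\R^d$ which charge neither $\{t=0\}$ nor $\{x=0\}$ and are such that $w\nu$ is finite on $[0,N]\times\R^d$ for all $N\in\N$. Its topology is weak convergence of each of these finite measures. The cone of symmetric nonnegative definite matrices is denoted by $\S^d_+$.

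In a metric space, $\Sigma^0_1$ denotes the open sets, $\Pi^0_n$ the complements of $\Sigma^0_n$ sets, and $\Sigma^0_{n+1}$ the countable unions of $\Pi^0_n$ sets. Thus $\Sigma^0_2=F_\sigma$, $\Sigma^0_3=G_{\delta\sigma}$ and $\Pi^0_3=F_{\sigma\delta}$. A map between separable metric spaces is \emph{of (Baire) class $n$} if preimages of open sets are in $\Sigma^0_{n+1}$. For real functions, this means that the function arises from continuous ones by $n$ successive pointwise limits \cite[Section~24]{Kechris95}. Class $n$ is preserved by composition with continuous maps, by forming countable tuples, and by gluing along a countable partition into $\Sigma^0_{n+1}$ sets.

A statement about Baire classes needs a link between the topology and the other data.

\begin{assumption}\label{as:main}
The map $\omega\mapsto X(\omega)$ is continuous into the Skorohod space $D(\R_+,\R^d)$. For every rational $q>0$ there is a countable set $\cC_q$ of continuous real functions on $\Omega$ with $\cF_{q-}\subseteq\sigma(\cC_q)\subseteq\cF_q$.
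\end{assumption}

By the \emph{canonical setting} we mean that $\Omega=D(\R_+,\R^d)$ with the $J_1$ topology, $X$ is the canonical process and $\F$ its filtration. Assumption~\ref{as:main} then holds with the functions $\int_0^rX^i_s\,ds$ for rational $r\le q$ and $i\le d$.

\subsection{Main Results}

\begin{theorem}\label{th:upper}
Under Assumption~\ref{as:main}, $\fP_{sem}$ and $\fP^{ac}_{sem}$ are $F_{\sigma\delta}$ subsets of $\fP(\Omega)$, and there is a map of class three
\[
  \fP_{sem}\times\Omega\times\R_+\to\R^d\times\S^d_+\times\overline\cL,\qquad
  (P,\omega,t)\mapsto\big(B^P_t(\omega),C_t(\omega),\nu^P(\omega)\big)
\]
with the following properties.
\begin{enumerate}
\item For each $P\in\fP_{sem}$, the triplet $(B^P,C,\nu^P)$ is $P$-indistinguishable from the characteristics of $X$ under $P$.
\item $B$ is jointly predictable.
\item $C$ does not depend on $P$, is $\cP$-measurable, and is of class two.
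\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{se:aux}--\ref{se:char}. None of the bounds can be lowered.

\begin{theorem}\label{th:lower}
In the canonical setting, the following hold for every $d\ge1$.
\begin{enumerate}
\item $\fP_{sem}$ and $\fP^{ac}_{sem}$ are $\Pi^0_3$-complete. In particular, they are not $G_{\delta\sigma}$.
\item There is $P\in\fP_{sem}$ under which $C_1$ is not a.s.\ equal to any $\S^d_+$-valued function of class one.
\item There is a compact set $\fK\subseteq\fP^{ac}_{sem}$ of laws of continuous processes such that no map $f:\fK\times\Omega\to[-\infty,\infty]^d$ of class two satisfies $f(P,\cdot)=B^P_1$ $P$-a.s.\ for all $P\in\fK$.
\item There is a compact set $\fK\subseteq\fP^{ac}_{sem}$ such that no map $f:\fK\times\Omega\to\overline\cL$ of class two satisfies $f(P,\cdot)=\nu^P$ $P$-a.s.\ for all $P\in\fK$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rk:NN}
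(a) In \cite{NN14}, each $\cF_t$ is countably generated, while $X$ and $h$ are only measurable. Refine the topology of $\Omega$ so that the path-valued maps $X$ and $\widetilde X$ become continuous, along with the indicators of countably many generators of each $\cF_q$, $q\in\Q_+$. This changes the Borel sets of neither $\Omega$ nor $\fP(\Omega)$, and Assumption~\ref{as:main} now holds. We use the continuity of $h$ only through that of $\widetilde X$. Hence the Borel measurability of $\fP_{sem}$ and of \eqref{eq:map} follows in the full generality of \cite{NN14}.

(b) The paths of our $B^P$ are right-continuous $P$-a.s., but we do not claim this for every $\omega$. By construction they all have finite right limits, and $B^P_{t+}$ is a Borel, $\F_+$-adapted, everywhere right-continuous version as in \cite{NN14}. We do not study the factors in the non-unique representation $\nu^P=K^PdA^P$ given there.
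\end{remark}

\section{Auxiliary Results}\label{se:aux}

Assumption~\ref{as:main} is in force until the end of Section~\ref{se:char}. We may suppose that the sets $\cC_q$ increase with $q$, consist of bounded functions, contain the rational constants, and are closed under sums, products and minima. Then $\cC_q$ is dense in $L^1(\cG_q,P)$ for every $P$, where $\cG_q=\sigma(\cC_q)$. Let $\cC$ be the set of $[0,1]$-valued functions in $\bigcup_q\cC_q$.

The set $\cT$ of \emph{test processes} is the smallest set which is closed under sums, products and minima and contains the rational constants and the processes
\[
  f(\omega)\,\big((t-q)^+\wedge r\big),\qquad f\in\cC_q,\quad 0<q,r\in\Q.
\]
It is countable and stable under stopping at a rational time. Each test process is bounded, $\cP$-measurable, jointly continuous, and Lipschitz in $t$ uniformly in $\omega$. Let $\cT^\uparrow$ be the set of increasing test processes starting at zero.

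\begin{lemma}\label{le:dense}
Let $P\in\fP(\Omega)$ and let $m$ be a finite measure on $\Omega\times\R_+$ whose first marginal is absolutely continuous with respect to $P$. A predictable process $H$ with values in $[a,b]$, where $a,b\in\Q$, is an $L^1(m)$-limit of test processes with values in $[a,b]$. If $H_0=0$ and $H$ is increasing (not necessarily right-continuous), these can be chosen in $\cT^\uparrow$.
\end{lemma}

\begin{proof}
For a stopping time $\sigma$ we have $\1_{\rb\sigma,\infty\lb}=\sup_q\1_{\{\sigma<q\}}\1_{(q,\infty)}$, and $\{\sigma<q\}\in\cG_q$ up to a nullset. Pass to a finite maximum, and approximate $\1_{\{\sigma<q\}}$ by functions in $\cC\cap\cC_q$ and $\1_{(q,\infty)}$ by $n(t-q)^+\wedge1$. This shows that $\1_{\rb\sigma,\infty\lb}$ is in the closure of $\cT^\uparrow$. The first claim follows by a monotone class argument and truncation.

If $H$ is increasing and $H_0=0$, it is the uniform limit of $n^{-1}\sum_{i\ge1}\1_{\{H\ge i/n\}}$, so we may assume that $H=\1_D$. Let $\tau$ be the d\'ebut of $D$. The predictable set $D\setminus\rb\tau,\infty\lb$ is the graph of a predictable time $\tau'>0$. If $(\tau'_j)$ announces $\tau'$, then $\1_{\rb\tau\wedge\tau'_j,\infty\lb}\to\1_D$ pointwise, which proves the second claim.
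\end{proof}

Given a real $P$-semimartingale $Y$ and $T\in\N$, write $Y=Y_0+M+A$, where $M$ is a local martingale with bounded jumps and $A$ has finite variation. If $Y$ has bounded jumps, we take the canonical decomposition. We call
\[
  m=P\otimes dS/S_\infty,\qquad S_t=[M]_{t\wedge T}+\Var(A)_{t\wedge T}+\1_{\{t\ge T\}}+t\wedge(T+1),
\]
a \emph{control measure} of $Y$. If uniformly bounded predictable processes converge in $L^1(m)$, their integrals with respect to $Y$ converge in probability, uniformly on $[0,T]$.

A real process $Z$ with c\`adl\`ag paths, adapted or not, is called \emph{regular} if $\omega\mapsto Z(\omega)$ is continuous into $L^1_{loc}(\R_+)$. In that case $Z^*_{t-}(\omega)$, being an essential supremum, is lower semicontinuous in $(\omega,t)$. The components of $X-X_0$ are regular. So is $\varphi*\mu^X$ if $\varphi(t,x)$ is continuous and vanishes for $|x|$ below some positive level, since large jumps and their times converge under $J_1$ convergence \cite[Section~VI.2]{JS03}. Hence the components of $\widetilde X$ are regular.

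If $H\in\cT$ and $\omega_n\to\omega$, the time derivatives of $H(\omega_n)$ converge weakly$^*$ in $L^\infty$ to that of $H(\omega)$. Thus $\int_0^tZ\,dH$ is continuous in $(\omega,t)$ for regular $Z$. If also $Z_0=0$, then
\[
  H\cdot Z:=HZ-\int_0^\cdot Z\,dH
\]
is regular. It is bounded if $Z$ is bounded, and it agrees with the stochastic integral whenever $Z$ is a semimartingale.

The next lemma is a semicontinuity property of a familiar kind; compare \cite{CoquetToldo05}. It is proved by randomizing the stopping time.

\begin{lemma}\label{le:stopping}
Let $Z$ be bounded, regular, and constant in time on $[T,\infty)$ for some $T\in\N$. Then $P\mapsto\sup_\sigma E^P[Z_\sigma]$ is lower semicontinuous, where $\sigma$ ranges over all $\F^P_+$-stopping times.
\end{lemma}

\begin{proof}
For $K\in\cT^\uparrow$ with $K=1$ on $[T+2,\infty)$, the function $P\mapsto E^P[\int Z\,dK]$ is continuous. We show that $\sup_\sigma E^P[Z_\sigma]$ is the supremum of these functions. One inequality follows from $\int Z\,dK=\int_0^1Z_{\sigma(y)}\,dy$, where $\sigma(y)=\inf\{t:K_t>y\}$. Conversely, let $\sigma\le T$ and $L_t=n(t-\sigma)^+\wedge1$. By Lemma~\ref{le:dense}, there are $[0,1]$-valued $K^j\in\cT^\uparrow$ converging to $L$ $P\otimes dt$-a.e. They become admissible after taking the maximum with $(t-T-1)^+\wedge1$. Almost surely, $dK^j\to dL$ weakly and $Z$ is continuous $dL$-a.e. Hence
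\[
  E\Big[\int Z\,dK^j\Big]\to E\Big[n\int_\sigma^{\sigma+1/n}Z_t\,dt\Big],
\]
and the right-hand side tends to $E[Z_\sigma]$ as $n\to\infty$.
\end{proof}

Fix $\fP\subseteq\fP(\Omega)$. A map from a subset of $\fP$ to a countable set is \emph{simple} if its level sets are $F_\sigma$ in $\fP$. Given countably many $F_\sigma$ sets $\fA_i$, there is a simple map $i(\cdot)$ on their union with $P\in\fA_{i(P)}$. Indeed, list all the closed sets which make up the $\fA_i$ and assign $P$ to the first one that contains it.

The last lemma of this section produces the finite majorants mentioned in the Introduction.

\begin{lemma}\label{le:majorant}
Let $T\in\N$, and for $P\in\fP$ let $U^P\ge0$ be a finite, $\cF^P_{T+}$-measurable random variable. Suppose that for all $c\in\N$ and $\eta\in\cC$ there is $\Psi:\fP\to\R$ such that $\{\Psi>r\}$ is $F_\sigma$ for every $r$ and
\begin{equation}\label{eq:sandwich}
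  \tfrac12E^P[\eta\,(U^P\wedge c)]\le\Psi(P)\le E^P[\eta\,((2U^P)\wedge c)],\qquad P\in\fP.
\end{equation}
Then there is a jointly predictable $\Lambda:\fP\times\Omega\times\R_+\to\N\cup\{\infty\}$, increasing in $t$, such that all the sets $\{\Lambda>c\}$ are $F_\sigma$ and, for every $P\in\fP$,
\begin{enumerate}
\item $\sup_t\Lambda^P_t<\infty$ $P$-a.s.,
\item $U'\le\Lambda^P_t$ $P$-a.s.\ whenever $s<t$ and $U'\le U^P$ is $\cF^P_{s+}$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c$. We first cover $\{U^P\ge c\}$ by a greedy procedure. For each $\eta\in\cC$, write the set $\{P:\Psi(P)>\frac c4E^P[\eta]\}$ as a countable union of closed sets. Let $(\eta_n,\fA_n)_{n\ge1}$ list all pairs consisting of a function $\eta$ and one of its closed sets. Put $\zeta^P_0=0$, and let $\zeta_n^P=\zeta^P_{n-1}\vee\eta_n$ if
\begin{equation}\label{eq:accept}
  P\in\fA_n\qquad\text{and}\qquad E^P[\eta_n\wedge\zeta^P_{n-1}]\le\tfrac18E^P[\eta_n].
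\end{equation}
Otherwise let $\zeta_n^P=\zeta^P_{n-1}$. The maps $P\mapsto\zeta^P_n\in\cC$ are simple, as their level sets are finite Boolean combinations of closed sets. Let $\zeta^P=\sup_n\zeta_n^P$ and $v=(2U^P/c)\wedge1$. If \eqref{eq:accept} holds, then $E[v\eta_n]\ge\frac14E[\eta_n]$ by \eqref{eq:sandwich}, and so
\[
  E[v(\zeta^P_n-\zeta^P_{n-1})]\ge E[v\eta_n]-E[\eta_n\wedge\zeta^P_{n-1}]\ge\tfrac18E[\eta_n]\ge\tfrac18E[\zeta^P_n-\zeta^P_{n-1}].
\]
Summing over $n$ gives $E[\zeta^P]\le8E[v]$.

We claim that $\zeta^P\ge\frac18$ a.s.\ on $\{U^P\ge c\}$. Suppose that the event $S=\{U^P\ge c,\,\zeta^P<\frac18\}$ has positive probability. If $\eta\in\cC$ is close enough to $\1_S$ in $L^1(P)$, then $\Psi(P)>\frac c4E[\eta]$ and $E[\eta\wedge\zeta^P]<\frac18E[\eta]$. Hence \eqref{eq:accept} holds for some $n$ with $\eta_n=\eta$. But then $\eta\le\zeta^P$, which contradicts the last inequality.

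Next, we make this cover predictable. For $f\in\cC$ and $g\in\cC_q$,
\[
  \|g-E^P[f|\cG_q]\|_{L^1(P)}=\sup\big\{E^P[\xi(g-f)]:\xi\in\cC_q,\ |\xi|\le1\big\}
\]
is lower semicontinuous in $P$. Choose $\eps_{n,q}>0$ with $\sum_{n,q}\eps_{n,q}\le1/c$. Then there are simple maps $P\mapsto g^P_{n,q}\in\cC_q$ on $\fP$ with $\|g^P_{n,q}-E^P[\zeta^P_n|\cG_q]\|_{L^1(P)}\le\eps_{n,q}$. The set
\[
  O_c=\bigcup_{n,q}\big\{(P,\omega,t):t>q,\ g^P_{n,q}(\omega)>\tfrac1{16}\big\}
\]
is $F_\sigma$ and jointly predictable. By the inequalities of Doob and Markov,
\[
  P[(P,\cdot,t)\in O_c\text{ for some }t]\le32\big(8E^P[(2U^P/c)\wedge1]+1/c\big),
\]
which tends to zero as $c\to\infty$. Hence $\Lambda^P_t(\omega)=\inf\{c:(P,\omega,t)\notin O_c\}$ satisfies (i), and $\{\Lambda>c\}=O_1\cap\dots\cap O_c$. For (ii), choose $q\in(s,t)$. On $\{U'\ge c\}$ we have $\lim_ng^P_{n,q}=E^P[\zeta^P|\cG_q]\ge\frac18$ a.s., so $(P,\cdot,t)\in O_c$ there. Thus $U'<c$ a.s.\ on $\{\Lambda^P_t=c\}$.
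\end{proof}

\section{The Borel Class of \texorpdfstring{$\fP_{sem}$}{Psem}}\label{se:Psem}

For a regular process $Y$ with $Y_0=0$, the set
\[
  \fU(Y,T,c,\eps)=\big\{P:P[(H\cdot Y)^*_{T-}>c]\le\eps\text{ for all }H\in\cT,\ |H|\le1\big\}
\]
is closed, because the events involved are open. This is a form of the stability of (UT) under weak limits \cite{Stricker85,JMP89}.

\begin{proposition}\label{pr:Psem}
The sets $\fP_{sem}$ and $\fP^{ac}_{sem}$ are $F_{\sigma\delta}$.
\end{proposition}

\begin{proof}
With $Y^i=X^i-X^i_0$, we claim that
\[
  \fP_{sem}=\bigcap_{i\le d}\ \bigcap_{T,k\in\N}\ \bigcup_{c\in\N}\fU(Y^i,T,c,1/k).
\]
The inclusion ``$\subseteq$'' is the usual boundedness in probability of stochastic integrals. For the converse, the Bichteler--Dellacherie theorem \cite[VIII.80]{DM82} says that $Y=Y^i$ is a semimartingale if, for each $T$, the sums $\sum_j\xi_j(Y_{t_{j+1}}-Y_{t_j})$ are bounded in probability. Here $t_0<\dots<t_n<T$ are rational, $|\xi_j|\le1$, and $\xi_j$ is $\cF^P_{t_j+}$-measurable. For rational $\delta>0$ let
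\[
  g_j(t)=\frac1\delta\int_\delta^{2\delta}\1_{(t_j,t_{j+1}]}(t-s)\,ds.
\]
Then $\sum_jg_j\le1$, and $\int g_j\,dY\to Y_{t_{j+1}}-Y_{t_j}$ as $\delta\to0$. Approximate $\xi_j$ by $f_j\in\cC_{t_j+\delta}$ with $|f_j|\le1$. We see that each of the sums is a limit in probability of variables $(H\cdot Y)_t$, where $t<T$ and $H=\sum_jf_jg_j$ is a test process bounded by one. This proves the claim.

Let $P\in\fP_{sem}$. For a predictable set $D$, the characteristics of $\1_D\cdot X$ are the restrictions to $D$ of those of $X$. Hence $P\in\fP^{ac}_{sem}$ if and only if $\1_D\cdot X=0$ for every predictable $P\otimes dt$-nullset $D$. This is equivalent to the following: for all $i,T,k$ there is $l\in\N$ such that every $H\in\cT$ with $|H|\le1$ satisfies
\[
  E^P\Big[\int_0^T|H_t|\,dt\Big]\ge1/l\qquad\text{or}\qquad P[(H\cdot Y^i)^*_{T-}>1/k]\le1/k.
\]
Indeed, the condition is sufficient because $\1_D$ can be approximated by test processes under a control measure. It is necessary by the dominated convergence theorem for stochastic integrals, applied along a $P\otimes dt$-a.e.\ convergent subsequence. For each $H$ the displayed alternative defines a closed set of laws, so $\fP^{ac}_{sem}$ is $F_{\sigma\delta}$ as well.
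\end{proof}

\section{A Canonical Decomposition of Class Three}\label{se:drift}

Fix $\fP\subseteq\fP(\Omega)$ and $T\in\N$. Until Proposition~\ref{pr:drift}, $Y$ is a regular, adapted process with $Y_0=0$ and $|Y|\le1$, which is constant on $[T,\infty)$ and is a semimartingale under every $P\in\fP$. Let $A$ be its drift under $P$ and let $V=(\Var(A)+A)/2$ be the positive variation. Write $V=\Vc+\Vd$ with $\Vd=\sum_{s\le\cdot}(\Delta A_s)^+$. The dependence on $P$ is suppressed. A \emph{version} of such a family is a function on $\fP\times\Omega\times\R_+$ whose section at each $P$ is $P$-indistinguishable from the corresponding process.

Since $\Delta A$ is the predictable projection of $\Delta Y$, we have $|\Delta A|\le2$. Let
\[
  \rho_l=\inf\{t:\Var(A)_t>l\}.
\]
Then $P[\rho_l<\infty]\to0$, and $Y-A$ stopped at $\rho_l$ is a bounded martingale. We write $m$ for the control measure of $Y$, and $\cT^\uparrow_T$ for the set of processes in $\cT^\uparrow$ which are constant on $[T,\infty)$. We need two preparations.

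\begin{lemma}\label{le:L1}
Fix $P\in\fP$. Let $K$ be a bounded predictable process vanishing after some $\rho_l$, and let $K^j\in\cT$ be uniformly bounded with $K^j\to K$ in $L^1(m)$. There are $[0,1]$-valued $J^j\in\cT$ such that $E[(J^jK^j\cdot Y-K\cdot Y)^*]\to0$.
\end{lemma}

\begin{proof}
The variable $(K\cdot Y)^*$ is integrable, and $((K^j-K)\cdot Y)^*\to0$ in probability. Let $\tau_j$ be the first time at which $|(K^j-K)\cdot Y|$ exceeds one. The processes $K^j\cdot Y$ stopped at $\tau_j$ are dominated by $(K\cdot Y)^*$ plus a constant, so they converge to $K\cdot Y$ for the norm $E[(\cdot)^*]$. For fixed $j$, approximate $\1_{\lb0,\tau_j\rb}$ in $L^1(m)$ by decreasing $[0,1]$-valued $J\in\cT$. Integration by parts gives $(JK^j\cdot Y)^*\le2(K^j\cdot Y)^*$, which is bounded. Hence $JK^j\cdot Y$ converges to the stopped process in the same norm.
\end{proof}

The pseudometric $d_P(G,G')=E^P\int_0^{T+1}|G_t-G'_t|\wedge1\,dt$ is continuous in $P$ when $G,G'\in\cT$.

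\begin{lemma}\label{le:select}
Let $(U^P)_{P\in\fP}$ be measurable processes, and let $\fA(G,\eps)\subseteq\fP$ be $F_\sigma$ sets indexed by $G\in\cT^\uparrow_T$ and $\eps>0$. Suppose that $U^P$ is in the $d_P$-closure of $\{G:P\in\fA(G,\eps)\}$ for all $P$ and $\eps$. Then there are simple maps $P\mapsto G^{P,n}\in\cT^\uparrow_T$, defined on subsets of $\fP$, such that
\begin{enumerate}
\item $P\in\fA(G^{P,n},2^{-n})$ whenever $G^{P,n}$ is defined,
\item for each $P$ there is a subsequence along which $G^{P,n}$ is defined and converges to $U^P$, $P\otimes dt$-a.e.\ on $\Omega\times[0,T+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(G'_n,r_n)$ run through $\cT^\uparrow_T\times\{1,\frac12,\frac13,\dots\}$, visiting each pair infinitely often. Select $G^{P,n}$ by means of the $F_\sigma$ sets $\fA(G,2^{-n})\cap\{P:d_P(G,G'_n)<r_n\}$. Given $P$ and $j$, there are infinitely many $n$ with $d_P(G'_n,U^P)<r_n=1/j$. For these $n$, the process $G^{P,n}$ is defined and $d_P(G^{P,n},U^P)<2/j$.
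\end{proof}

We can now treat the continuous part, which is approached from below.

\begin{lemma}\label{le:cont}
The family $\Vc$ has a jointly predictable, $[0,\infty]$-valued version of class three which is increasing in $t$.
\end{lemma}

\begin{proof}
For $c\in\N$ and $\eps>0$, put $\bar c=(c+2)/\eps$ and $c'=\bar c+2+c$, and define $\gamma>0$ by $4\gamma+20c'\gamma/\eps^2=\eps$. Let $\fA(G,\eps)$ be the set of all $P\in\fP$ for which there exist $c\in\N$ and a $[0,1]$-valued $H\in\cT$ with
\begin{equation}\label{eq:certificate}
  G\le c,\qquad P\in\fU(Y,T+1,c,\eps),\qquad\sup_\sigma\big|E^P[(H\cdot Y-G)_\sigma]\big|\le\gamma^2.
\end{equation}
This set is $F_\sigma$ by Lemma~\ref{le:stopping}.

\emph{Step 1.} We show that \eqref{eq:certificate} implies
\begin{equation}\label{eq:close}
  P[(H\cdot A-G)^*>\eps]\le3\eps.
\end{equation}
Let $K$ be predictable with $|K|\le1$ and $K\cdot A=\Var(A)$, and let $\tau$ be the first time at which $|K\cdot Y|$ exceeds $c$. By Lemma~\ref{le:dense}, $P[\tau<\infty]\le\eps$. Since $|K\cdot Y|\le c+2$ up to $\tau$, localization gives $E[\Var(A)_\tau]\le c+2$. Hence $P[\Var(A)_T>\bar c]\le2\eps$.

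Let $N=H\cdot Y-G$, let $R=H\cdot A-G$ be its drift, and let $Z$ be the c\`adl\`ag version of $E[N_T|\cF^P_{t+}]-N_t$. For a stopping time $\sigma\le T$ and $F\in\cF^P_{\sigma+}$ we have $E[Z_\sigma\1_F]=E[N_T]-E[N_{\sigma'}]$, where $\sigma'=\sigma$ on $F$ and $\sigma'=T$ elsewhere. Thus $E|Z_\sigma|\le4\gamma^2$. Put
\[
  \rho=T\wedge\inf\{t:\Var(A)_t>\bar c\ \text{ or }\ |Z_t|>\gamma\ \text{ or }\ |R_t|>\eps\}.
\]
Then $\Var(R)_\rho\le c'$ and $E[\sup_{t\le\rho}|Z_t|]\le\gamma+4\gamma^2\le5\gamma$, as we may assume $\eps\le1$. The process $Z+R$ stopped at $\rho$ is a bounded martingale and $R$ is predictable. Therefore
\[
  E[R_\rho^2]=E\int_0^\rho(2R_\rho-R_t-R_{t-})\,dR_t=E\int_0^\rho(Z_t+Z_{t-}-2Z_\rho)\,dR_t\le20c'\gamma.
\]
On $\{R^*>\eps\}$, one of the events $\{\Var(A)_T>\bar c\}$, $\{|Z_\rho|\ge\gamma\}$ and $\{|R_\rho|\ge\eps\}$ occurs. Their probabilities add up to at most $2\eps+4\gamma+20c'\gamma/\eps^2=3\eps$.

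\emph{Step 2.} We check the hypothesis of Lemma~\ref{le:select} for $U^P=\Vc$. Fix $P$, $\eps$ and $l\in\N$, and choose $c\ge l+2$ with $P\in\fU(Y,T+1,c,\eps)$. There is a predictable set $D\subseteq\lb0,\rho_l\rb$ such that $\1_D\cdot A=\Vc_{\cdot\wedge\rho_l}$. Lemmas~\ref{le:dense} and~\ref{le:L1} give $[0,1]$-valued $H^j\in\cT$ and $G^j\in\cT^\uparrow_T$ with $G^j\le c$ such that
\[
  E[(H^j\cdot Y-\1_D\cdot Y)^*]\to0,\qquad E[(G^j-\1_D\cdot A)^*]\to0.
\]
The second convergence is uniform in time because the processes are increasing and the limit is continuous. As $\1_D\cdot(Y-A)$ is a martingale, $(H^j,G^j)$ satisfies \eqref{eq:certificate} for large $j$. It remains to let $l\to\infty$.

\emph{Step 3.} Take $G^{P,n}$ from Lemma~\ref{le:select}, set it to zero where it is undefined, and let $\widehat V=\limsup_nG^{P,n}$. Fix $P$. On the event $\{(H\cdot A-G)^*\le\eps\}$, the continuity of $G$ forces $|H\Delta A|\le2\eps$, and so
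\[
  G\le\eps+H\cdot V\le\eps+\Vc+\sum_{s\le T}\Delta V_s\wedge2\eps.
\]
By \eqref{eq:close} and the Borel--Cantelli lemma, $\widehat V\le\Vc$ a.s.\ for all $t$. By Lemma~\ref{le:select}(ii), the reverse inequality holds a.s.\ for almost all $t$. It extends to all $t$ since $\widehat V$ is increasing and $\Vc$ is continuous.

Finally, the sets $\{(P,\omega,t):G^{P,n}_t(\omega)>r\}$ are $F_\sigma$. Hence $\{\widehat V\ge r\}\in\Pi^0_3$ for all $r$, and $\widehat V$ is of class three.
\end{proof}

The jumps are approached from above.

\begin{lemma}\label{le:jumps}
The family $\Vd$ has a jointly predictable, $[0,\infty]$-valued version of class three which is increasing in $t$.
\end{lemma}

\begin{proof}
Fix a rational $q\in[0,T)$ and let $k^q_t=\sup_{q<s\le t}(\Delta A_s)^+$, with $k^q_t=0$ for $t\le q$. This process is predictable, increasing and right-continuous. For $G\in\cT^\uparrow_T$ define
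\[
  \Phi(P,G)=\limsup_{\delta\downarrow0}\ \sup_\sigma E^P\big[(Y_{\sigma+\delta}-Y_\sigma-G_\sigma)\1_{\{q\le\sigma<T\}}\big].
\]
By Lemma~\ref{le:stopping}, the set $\fA(G,\eps)=\{P\in\fP:\Phi(P,G)<\eps^2\}$ is $F_\sigma$. We claim that
\begin{equation}\label{eq:jumps}
  \eps\,P[\Delta A_t\ge G_t+\eps\text{ for some }t>q]\le\Phi(P,G)\le E\Big[\sup_{t>q}(\Delta A_t-G_t)^+\Big].
\end{equation}

For the first inequality, let $\tau$ be the first $t>q$ with $\Delta A_t\ge G_t+\eps$. There are only finitely many such $t$, so $\tau$ is predictable with values in $(q,T]\cup\{\infty\}$. Let $\sigma$ run through a sequence announcing $\tau$. This shows that the supremum in $\Phi$ is at least $E[(Y_{(\tau+\delta)-}-Y_{\tau-}-G_\tau)\1_{\{\tau\le T\}}]$. As $\delta\downarrow0$, this tends to
\[
  E[(\Delta Y_\tau-G_\tau)\1_{\{\tau\le T\}}]=E[(\Delta A_\tau-G_\tau)\1_{\{\tau\le T\}}]\ge\eps P[\tau\le T].
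\]
For the second inequality, let $\bar A$ be $A$ stopped at $\rho_l$. By optional sampling, the supremum in $\Phi$ is at most
\[
  E\Big[\sup_{s\ge q}(\bar A_{s+\delta}-\bar A_s-G_s)^+\Big]+4P[\rho_l<\infty].
\]
As $\bar A$ is c\`adl\`ag and $G\ge0$ is continuous, the limit superior of the integrand for $\delta\downarrow0$ is at most $\sup_{t>q}(\Delta A_t-G_t)^+$. The integrand is bounded, so Fatou's lemma and $l\to\infty$ complete the proof of \eqref{eq:jumps}.

By Lemma~\ref{le:dense}, there are $G^j\in\cT^\uparrow_T$ converging to $k^q$ in $L^1(m)$ and $m$-a.e. Almost surely, they converge at every jump time of $A$. Only finitely many jumps exceed a given positive level, so the right-hand side of \eqref{eq:jumps} tends to zero along $G^j$. Hence Lemma~\ref{le:select} applies to $U^P=k^q$. This time we set $G^{P,n}=\infty$ where it is undefined, and let $\widehat k^q=\liminf_nG^{P,n}$.

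The left-hand side of \eqref{eq:jumps} and the Borel--Cantelli lemma give $\widehat k^q\ge k^q$ a.s.\ for all $t$. The reverse inequality holds for almost all $t$ by Lemma~\ref{le:select}(ii), and then for all $t$ by monotonicity and the right-continuity of $k^q$. Thus $\widehat k^q$ is a version of $k^q$. Since the sets $\{(P,\omega,t):G^{P,n}_t(\omega)<r\}$ are $F_\sigma$, we have $\{\widehat k^q>r\}\in\Sigma^0_3$ for all $r$. This property is preserved by finite sums and countable suprema. Therefore
\[
  \sup_n\sum_{0\le j<T2^n}\widehat k^{\,j2^{-n}}_{t\wedge(j+1)2^{-n}}
\]
is of class three, and it is a version of $\Vd$.
\end{proof}

The two versions may be infinite on nullsets. In order to repair this within class three, we verify the hypothesis of Lemma~\ref{le:majorant}.

\begin{lemma}\label{le:factor2}
For all $c>0$ and $\eta\in\cC$ there is $\Psi:\fP\to\R$ such that the sets $\{\Psi>r\}$ are $F_\sigma$ and \eqref{eq:sandwich} holds with $U^P=V_T$.
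\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:Psi}
  \Psi(P)=\sup\sum_{i=1}^n\Big(\inf_\sigma E^P\big[(L^iH^i\cdot Y)_\sigma+a\eta\1_{\{\sigma<T\}}\big]-\frac a2E^P[L^i_T]\Big),\qquad a=\frac cn.
\end{equation}
The supremum is over all $n\in\N$, all $L^i\in\cT^\uparrow_T$, and all $H^i\in\cT$ with $H^i\ge0$ and $\sum_iH^i\le1$. By Lemma~\ref{le:stopping}, this is a countable supremum of upper semicontinuous functions, so $\{\Psi>r\}$ is $F_\sigma$.

\emph{Upper bound.} Let $(\sigma_j)$ announce the predictable time at which $H^i\cdot V$ first reaches $[a/2,\infty)$. Stopped at $\sigma_j$, the process $L^iH^i\cdot(Y-V)$ is a bounded supermartingale, so $E[(L^iH^i\cdot Y)_{\sigma_j}]\le\frac a2E[L^i_T]$. Letting $j\to\infty$, we see that the $i$-th summand in \eqref{eq:Psi} is at most $aE[\eta\1_{\{(H^i\cdot V)_T\ge a/2\}}]$. At most $n\wedge(2V_T/a)$ of these $n$ events occur, and hence $\Psi(P)\le E[\eta((2V_T)\wedge c)]$.

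\emph{Lower bound.} Fix $P$ and $l$, let $\bar V$ be $V$ stopped at $\rho_l$, and let $\eta_t$ be the c\`adl\`ag martingale $E[\eta|\cF^P_{t+}]$. Cut $\bar V\wedge c$ into the slices
\[
  V^i=(\bar V-(i-1)a)^+\wedge a,\qquad 1\le i\le n.
\]
There are predictable $H^i\ge0$, vanishing after $\rho_l$, with $\sum_iH^i\le1$ and $H^i\cdot A=V^i$. The measure $dV^i$ is carried by the predictable interval
\[
  W^i=\{t\le T:\bar V_t>(i-1)a,\ \bar V_{t-}<ia\}.
\]
The process $L^i_t=\sup_{s\le t}\eta_{s-}\1_{W^i}(s)$ is predictable and increasing, and $L^i_0=0$.

We may use these $H^i$ and $L^i$ in \eqref{eq:Psi}. Indeed, approximate them in $L^1(m)$ by Lemma~\ref{le:dense}, truncating successively so that $\sum_iH^i\le1$ is preserved. Then multiply the approximations of $H^i$ by the factors from Lemma~\ref{le:L1}, applied with $K=L^iH^i$. Both terms in each summand converge.

For every stopping time $\sigma$, the predictability of $V^i$ gives
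\[
  E[(L^iH^i\cdot Y)_\sigma]=E\int_0^\sigma L^i_t\,dV^i_t\ge E\int_0^\sigma\eta_{t-}\,dV^i_t=E[\eta V^i_\sigma].
\]
Moreover, $V^i_\sigma+a\1_{\{\sigma<T\}}\ge V^i_T$. So the infima in \eqref{eq:Psi} add up to at least $e:=E[\eta(\bar V_T\wedge c)]$. On the other hand, $V^i_T=a$ for all $i$ with $W^i\ne\emptyset$, with at most one exception. Writing $\osc_i$ for the oscillation of $\eta_{t-}$ on $W^i$, we obtain
\[
  a\sum_iL^i_T\le\int_0^T\eta_{t-}\,d(\bar V\wedge c)_t+a\sum_i\osc_i+a.
\]
The integral has expectation $e$. The intervals $W^i$ overlap at most in their endpoints, so along each path the number of $i$ with $\osc_i$ above a given positive level is bounded independently of $n$. Hence $a\sum_i\osc_i\to0$ boundedly as $n\to\infty$. We conclude that $\Psi(P)\ge e-e/2$, and it remains to let $l\to\infty$.
\end{proof}

\begin{proposition}[Canonical Decomposition]\label{pr:drift}
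Let $Y$ be a regular, adapted process with $Y_0=0$ and uniformly bounded jumps, which is a semimartingale under every $P\in\fP$. Its drift has a real-valued, jointly predictable version of class three.
\end{proposition}

\begin{proof}
Suppose first that $Y$ is as above. Let $\widehat V$ be the sum of the versions from Lemmas~\ref{le:cont} and~\ref{le:jumps}, and let $\Lambda$ be given by Lemmas~\ref{le:factor2} and~\ref{le:majorant}. Applying Lemma~\ref{le:majorant}(ii) to $U'=V_s$ at rational times, we find that $V_t\le V_{t-}+2\le\Lambda^P_t+2<\infty$ for all $t$, $P$-a.s. The function $\Lambda$ is of class two, and $\{\Lambda<\infty\}$ is in $\Sigma^0_3$, so this set and its complement are in $\Sigma^0_4$. The function equal to $\widehat V\wedge(\Lambda+2)$ on $\{\Lambda<\infty\}$ and to zero elsewhere is therefore a real-valued version of $V$ of class three. Subtracting the corresponding function for $-Y$ gives a version of the drift. By scaling, any bound on $|Y|$ can replace the bound one.

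In general, let $|\Delta Y|\le\kappa\in\N$. For $n\ge\kappa$, the first case applies to
\[
  Y^n_t=\big((n+1-t)^+\wedge1\big)\,\big((-n)\vee Y_t\wedge n\big).
\]
The sets $D_n=\{(\omega,t):t\le n,\ Y^*_{t-}(\omega)\le n-\kappa\}$ are closed, belong to $\cP$, and increase to $\Omega\times\R_+$. Each is a stochastic interval $\lb0,\tau_n\rb$ on which $Y^n=Y$, so the drifts of $Y^n$ and $Y$ agree on it. It remains to glue the versions along $D_\kappa$ and the sets $D_{n}\setminus D_{n-1}$, $n>\kappa$.
\end{proof}

\section{Semimartingale Characteristics of Class Three}\label{se:char}

We now take $\fP=\fP_{sem}$. Together with Proposition~\ref{pr:Psem}, the three results of this section prove Theorem~\ref{th:upper}. The first is Proposition~\ref{pr:drift} for the components of $\widetilde X$.

\begin{corollary}
The first characteristic has an $\R^d$-valued, jointly predictable version of class three.
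\end{corollary}

For the third characteristic, we first construct a Radon measure and then control its mass near the boundary of the state space.

\begin{proposition}
There is a map $\fP_{sem}\times\Omega\to\overline\cL$ of class three whose section at each $P$ is $P$-a.s.\ equal to the compensator $\nu^P$ of $\mu^X$.
\end{proposition}

\begin{proof}
Fix $N\in\N$, and let $O=(N-1,N+1)\times(\R^d\setminus\{0\})$ and $O'=O\cap\{t\le N\}$. It suffices to find a version of $w\nu^P|_{O'}$ of class three with values in the finite measures on $O'$, with the weak topology. We can then divide by $w$ and sum over $N$.

\emph{Step 1.} Let $\fM$ be the space of Radon measures on $O'$ with the vague topology. Choose $\varphi_j\in C_c(O)$ such that $\mu\mapsto(\int_{O'}\varphi_j\,d\mu)_j$ is a homeomorphism of $\fM$ onto its image in $\R^\N$, and such that the indicator of any compact set is dominated by some $\varphi_j$. The image is convex, and it is closed by vague compactness. By Dugundji's theorem \cite{Dugundji51}, a nonempty closed convex subset of $\R^\N$ is the range of a continuous retraction.

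The drift of the regular process $\varphi_j*\mu^X$ at time $N$ is $\int_{O'}\varphi_j\,d\nu^P$. Take the versions from Proposition~\ref{pr:drift} and apply the retraction. This gives a map $\mu:\fP_{sem}\times\Omega\to\fM$ of class three with $\mu(P,\cdot)=\nu^P|_{O'}$ $P$-a.s.

\emph{Step 2.} Let $0=\kappa_0\le\kappa_1\le\dots$ be functions in $C_c(O)$ increasing to $\1_O$. The variable $R_n=((\1_O-\kappa_n)w)*\mu^X_\infty$ is lower semicontinuous on $\Omega$, being an increasing limit of continuous functions. It tends to zero a.s.\ under every $P\in\fP_{sem}$. Put $n_0=0$, and let $n_j(P)$ be the least $n>n_{j-1}(P)$ with $E^P[R_n\wedge1]\le8^{-j}$. These maps are simple. Define
\[
  \chi_j^P=\kappa_{n_{j+1}(P)}-\kappa_{n_j(P)},\qquad U^P=\sum_{j\ge0}2^j\int_O\chi^P_jw\,d\nu^P.
\]
For $j\ge1$, let $\tau$ be the first time at which $(\chi_j^Pw)*\mu^X$ reaches $[1,\infty)$. Its jumps are at most one, so $P[\tau<\infty]\le8^{-j}$ and $E[(\chi^P_jw)*\nu^P_\tau]\le2\cdot8^{-j}$. Hence
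\[
  P\Big[\int_O\chi^P_jw\,d\nu^P>4^{-j}\Big]\le8^{-j}+2\cdot2^{-j},
\]
and $U^P<\infty$ a.s.

On each level set of $(n_1,\dots,n_{k+1})$, the process $l\wedge\sum_{j\le k}2^j(\chi^P_jw)*\mu^X$ is bounded, regular, increasing, and independent of $P$. Its drift at time $N+1$ is at most $U^P$, and tends to $U^P$ as $l\to\infty$ and then $k\to\infty$. Apply Lemma~\ref{le:factor2}, after scaling, on each level set. Gluing along these $F_\sigma$ sets and taking the supremum over $k$ and $l$, we see that $U^P$ satisfies the hypothesis of Lemma~\ref{le:majorant}. Let $\lambda=\Lambda_{N+2}$ where this is finite, and $\lambda=1$ elsewhere. Then $\lambda:\fP_{sem}\times\Omega\to\N$ is of class three, and $U^P\le\lambda(P,\cdot)$ $P$-a.s.

\emph{Step 3.} Consider the finite measure
\[
  \sum_{j\ge0}\frac{2^{-j}\lambda}{(2^{-j}\lambda)\vee\int\chi^P_jw\,d\mu}\ \chi^P_jw\,\mu.
\]
The $j$-th term has mass at most $2^{-j}\lambda$ and depends continuously on the triple $(\mu,\lambda,(n_j)_{j\ge1})\in\fM\times\N\times\N^\N$. Hence the sum is a continuous function of this triple, and it is of class three in $(P,\omega)$. Under each $P$, all the fractions are a.s.\ equal to one, so the sum is $w\nu^P|_{O'}$.
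\end{proof}

For the second characteristic we use the truncated variation of a real c\`adl\`ag function $y$,
\[
  \TV^\eps_t(y)=\sup_{0\le t_0<\dots<t_n\le t}\ \sum_i\big(|y_{t_i}-y_{t_{i-1}}|-\eps\big)^+,\qquad\eps>0.
\]
A theorem of \L ochowski \cite[Theorem~1]{Lochowski17} states that for every real c\`adl\`ag semimartingale $Y$, the process $\eps\TV^\eps(Y)$ converges a.s., locally uniformly in time, to the continuous part of $[Y]$ as $\eps\downarrow0$.

\begin{proposition}
There is a $\cP$-measurable map $C:\Omega\times\R_+\to\S^d_+$ of class two which is a version of the second characteristic under every $P\in\fP_{sem}$.
\end{proposition}

\begin{proof}
If $y^j\to y$ in $J_1$, $s'<s<s''$ and $0<\eps'<\eps<\eps''$, then for large $j$,
\[
  \TV^{\eps''}_{s'}(y)\le\TV^\eps_s(y^j)\le\TV^{\eps'}_{s''}(y).
\]
The truncated variation is finite and convex in $\eps$, hence continuous in $\eps$. It follows that $\TV^\eps_s(y^j)\to\TV^\eps_s(y)$ for almost all $s$, with locally uniform bounds. Thus
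\[
  C^{n,ij}_t=\frac14\int_{(t-1/n)^+}^t\Big(\TV^{1/n}_s(X^i+X^j)-\TV^{1/n}_s(X^i-X^j)\Big)\,ds
\]
is jointly continuous and $\cP$-measurable. By \L ochowski's theorem, $C^n$ converges to the second characteristic for all $t$, a.s.\ under every $P\in\fP_{sem}$. Take the componentwise limit superior on the $F_\sigma$ set $\{\sup_n|C^n|<\infty\}$, and zero elsewhere. This function is of class two, and its metric projection onto $\S^d_+$ is the required map.
\end{proof}

\section{Optimality}\label{se:optimal}

We work in the canonical setting and begin with the two elementary assertions.

\begin{proof}[Proof of Theorem~\ref{th:lower}\textup{(i), (ii)}]
For $k,j\in\N$, choose Lipschitz paths $y_{k,j}$ with disjoint supports, such that $y_{k,j}$ is supported in $(k,k+1)$, is bounded by $2^{-j}$, and has total variation one. The map sending $x\in\{0,1\}^{\N\times\N}$ to the Dirac measure at $\sum x_{k,j}y_{k,j}$ is continuous. If every row of $x$ is eventually zero, the path is locally Lipschitz and the measure is in $\fP^{ac}_{sem}$. Otherwise the path is not of locally finite variation, and the measure is not in $\fP_{sem}$. The set of arrays of the first kind is $\Pi^0_3$-complete \cite[Section~23.A]{Kechris95}. This proves (i).

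For (ii), let $(y_n)$ be a dense sequence of finite variation paths. Let $P$ be the law of $y_n+\sigma W$, where $(n,\sigma)$ is random with full support in $\N^2$ and $W$ is an independent Brownian motion. Then $P\in\fP_{sem}$, and $C_1=\sigma^2\mathrm{Id}$ is essentially unbounded on every nonempty open set. But a function of class one on a Polish space has a point of continuity.
\end{proof}

For (iii) and (iv), we may assume $d=1$ by setting the other components to zero. We construct a compact family of laws. In each of them, the path alternates between signals which carry partial information about a hidden rate, and noisy observations of that rate.

The construction uses parameters $\ell_k>0$ and $L_k,J_k\in\N$, to be chosen in Lemma~\ref{le:model}, with $\sum_k2\ell_k\le1$. Order $\Theta_k=\{0,\dots,L_k\}^{J_k}$ lexicographically and put $\gamma_k=(k|\Theta_k|)^{-1}$. Starting at time zero, lay out consecutive blocks $k=1,2,\dots$, where block $k$ consists of consecutive intervals
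\[
  I'_{k,1},\ I_{k,1},\ \dots,\ I'_{k,J_k},\ I_{k,J_k}
\]
of length $\ell_k/J_k$. Let $g_{k,j}\in\{0,\dots,L_k\}$ be independent random variables such that $\{g_{k,j}\ge s\}$ has probability $2^{-s}$ for $0\le s\le L_k$, and let $g_k=(g_{k,j})_j\in\Theta_k$. The hidden rate is
\[
  b_t=2^{L_k}\1_{\{g_{k,j}=L_k\}}\quad\text{for }t\in I_{k,j},\qquad b_t=0\quad\text{for all other }t.
\]
It has mean one on each $I_{k,j}$. The observation process $\xi$ starts at zero and moves only on the intervals $I_{k,j}$, where
\[
  \text{(a)}\quad d\xi_t=(-1)^k(b_t\,dt+dW_t)\qquad\text{or}\qquad\text{(b)}\quad d\xi_t=(-1)^k\,dN_t.
\]
Here $W$ is a Brownian motion independent of $g$, and $N$ is, given $g$, a Poisson process with intensity $b$. Case (a) will prove (iii) and case (b) will prove (iv). Let $Q$ be the law of $u=(g,\xi)$ on the Polish space $\cU=\prod_k\Theta_k\times\Omega$.

For $\theta\in\Theta_k$, define the level of information about $g_{k,j}$ by
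\[
  s_j(\theta,g_k)=\begin{cases}
  0&\text{if }(\theta_1,\dots,\theta_{j-1})<(g_{k,1},\dots,g_{k,j-1}),\\
  \theta_j&\text{if }(\theta_1,\dots,\theta_{j-1})=(g_{k,1},\dots,g_{k,j-1}),\\
  L_k&\text{otherwise.}\end{cases}
\]
It is nondecreasing in $\theta$, and $s_j(g_k,g_k)=g_{k,j}$. Let $\cX$ be the compact space of arrays $x=(x_{k,i})_{k,i\in\N}$ such that $x_{k,i}\in\Theta_k$ is nondecreasing in $i$, and let $\theta_k(x)=\lim_ix_{k,i}$. The signal sent on $I'_{k,j}$ is
\[
  \Big(g_{k,1},\dots,g_{k,j-1},\ \big(g_{k,j}\wedge s_j(x_{k,i},g_k)\big)_{i\in\N}\Big).
\]
It lies in a countable product of finite sets, which we embed homeomorphically in $[0,1]$. Let $\psi(x,g)$ be the Lipschitz path starting at zero whose slope is this number on $I'_{k,j}$ and zero outside these intervals. The path
\[
  X^x(u)=\psi(x,g)+\xi
\]
depends continuously on $(x,u)$. Hence its law $P_x$ under $Q$ is continuous in $x$, and $\fK=\{P_x:x\in\cX\}$ is compact.

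Let $\hat b^x$ be the predictable projection of $b$ for the augmented natural filtration of $X^x$, and put
\[
  \alpha^x_k=\int_{\text{block }k}\hat b^x_t\,dt,\qquad\beta^x=\sum_k(-1)^k\alpha^x_k.
\]
Note that $0\le\alpha_k^x\le2^{L_k}$ and $E^Q[\alpha^x_k]=\ell_k$. The process $\psi$ is adapted to that filtration, and the compensator of $\xi$ in it has density $(-1)^k\hat b^x$ on block $k$. It follows that $\fK\subseteq\fP^{ac}_{sem}$, and that $Q$-a.s.
\begin{equation}\label{eq:beta}
  \text{(a)}\quad|B^{P_x}_1(X^x)-\beta^x|\le1,\qquad\text{(b)}\quad\int_{[0,1]\times\R}\varphi\,d\nu^{P_x}(X^x)=\beta^x,
\end{equation}
where $\varphi(t,y)=((-1)\vee y\wedge1)\,w(y)$. The integral in (b) is a continuous functional on $\overline\cL$.

The first lemma says that block $k$ dominates $\beta^x$ when $\theta_k(x)$ happens to equal $g_k$.

\begin{lemma}\label{le:model}
For suitable parameters, there is a compact set $\cK\subseteq\cU$ with $Q[\cK]>0$ such that for all $x\in\cX$ and $k\in\N$,
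\[
  Q\big[\cK\cap\{g_k=\theta_k(x)\}\cap\{(-1)^k\beta^x\le k\}\big]<\gamma_k.
\]
\end{lemma}

\begin{proof}
Let $t_0$ be the left endpoint of $I_{k,j}$, let $t\in I_{k,j}$, and put $L=L_k$ and $s=s_j(\theta_k(x),g_k)$. Observing $X^x$ up to time $t$ amounts to observing three things. The first is the path before $I'_{k,j}$ together with $g_{k,1},\dots,g_{k,j-1}$; this determines $s$, and is independent of $g_{k,j}$ and the increments of $\xi$ on $I_{k,j}$. The second is $g_{k,j}\wedge s$. The third is $\xi-\xi_{t_0}$ on $[t_0,t]$.

Given the first two, the event $\{g_{k,j}=L\}$ has probability $p=2^{s-L}\1_{\{g_{k,j}\ge s\}}$. Let $Z_t$ be the likelihood ratio of the third, for this event against its complement. In case (a),
\[
  Z_t=\exp\big((-1)^k2^L(\xi_t-\xi_{t_0})-2^{2L-1}(t-t_0)\big).
\]
In case (b), $Z_t=\exp(-2^L(t-t_0))$ before the first jump and $Z_t=\infty$ afterwards. Let $z_{k,j}=\inf_{I_{k,j}}Z\le1$, which does not depend on $x$. Bayes' formula gives, $Q\otimes dt$-a.e.,
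\[
  \hat b^x_t=2^L\frac{pZ_t}{pZ_t+1-p}\ge2^Lp\,z_{k,j}=2^s\1_{\{g_{k,j}\ge s\}}z_{k,j},
\]
where the fraction is one if $Z_t=\infty$. On $\{g_k=\theta_k(x)\}$ we have $s=g_{k,j}$ for every $j$, and therefore, a.s.\ on this event,
\[
  \alpha^x_k\ge\Gamma_k:=\frac{\ell_k}{J_k}\sum_{j=1}^{J_k}2^{g_{k,j}}z_{k,j}.
\]

Let $J_k\to\infty$ with $\ell_k$ and $L_k$ fixed. The $z_{k,j}$ are identically distributed in $j$ and tend to one in probability. By the law of large numbers, $\Gamma_k$ tends in probability to $\ell_kE^Q[2^{g_{k,1}}]=\ell_k(1+L_k/2)$. We can thus choose recursively $\ell_k=2^{-k-1}\gamma_1\cdots\gamma_{k-1}$, then $L_k$, and then $J_k$, so that the event
\[
  \Big\{\Gamma_k>k+1+\sum_{l<k}2^{L_l}\Big\}
\]
has probability at least $1-2^{-k-1}$. Let $\cK$ be a compact set of positive probability in the intersection of these events. Almost surely on $\cK\cap\{g_k=\theta_k(x)\}$, the inequality $(-1)^k\beta^x\le k$ implies $\sum_{l>k}\alpha^x_l>1$. This has probability at most $\sum_{l>k}\ell_l<\gamma_k$.
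\end{proof}

The second lemma is the diagonal argument. For $F\subseteq\cX\times\cK$, let $F_x$ denote the section at $x$.

\begin{lemma}\label{le:diagonal}
For any closed sets $F^1,F^2,\ldots\subseteq\cX\times\cK$, there is $x\in\cX$ such that for all $k$,
\[
  Q[F^k_x]\ge1/k\quad\text{implies}\quad Q[F^k_x\cap\{g_k=\theta_k(x)\}]\ge\gamma_k.
\]
\end{lemma}

\begin{proof}
We define the columns $(x_{k,i})_k$ by induction on $i$. Let $S_{k,i}$ be the set of $\theta\in\Theta_k$ such that $Q[F^k_{x'}\cap\{g_k=\theta\}]\ge\gamma_k$ for some $x'\in\cX$ whose first $i-1$ columns are the ones already defined. Let $x_{k,i}$ be the least element of $S_{k,i}$, or the greatest element of $\Theta_k$ if $S_{k,i}$ is empty. The sets $S_{k,i}$ decrease in $i$, so $x\in\cX$.

If $Q[F^k_x]\ge1/k$, the choice $x'=x$ shows that every $S_{k,i}$ is nonempty. Then $\theta_k(x)\in S_{k,i}$ for all large $i$, so there are $x'$ arbitrarily close to $x$ with $Q[F^k_{x'}\cap\{g_k=\theta_k(x)\}]\ge\gamma_k$. As $F^k$ is closed, this probability is upper semicontinuous in $x'$, and the claim follows.
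\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}\textup{(iii), (iv)}]
Suppose that a version of class two exists on $\fK\times\Omega$, and compose it with the continuous map $(x,u)\mapsto(P_x,X^x(u))$. By \eqref{eq:beta}, in either case we obtain a function $f:\cX\times\cK\to[-\infty,\infty]$ of class two such that $|f(x,\cdot)-\beta^x|\le1$ $Q$-a.e.\ on $\cK$, for every $x$.

The sets $\{f<1\}$ and $\{f>-1\}$ are $G_{\delta\sigma}$. Hence $\cX\times\cK$ is covered by $G_\delta$ sets $D^1,D^2,\dots$, on each of which $f$ is bounded above or bounded below. Write the complement of each $D^n$ as a countable union of closed sets. Let $\mathcal{H}$ be the countable family of all finite intersections of these closed sets, including $\cX\times\cK$ itself. List $\mathcal H$ as $F^1,F^2,\dots$ so that every member occurs for infinitely many even and infinitely many odd indices, and take $x$ from Lemma~\ref{le:diagonal}.

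Let $F\in\mathcal H$ satisfy $Q[F_x]>0$. For all large $k$ with $F^k=F$, Lemmas~\ref{le:model} and~\ref{le:diagonal} show that $(-1)^k\beta^x>k$ on a subset of $F_x$ of positive probability. Thus $f(x,\cdot)$ is essentially unbounded on $F_x$, both above and below. It follows that $Q[F_x\setminus D^n_x]>0$ for every $n$. So for every $n$ there is $F'\in\mathcal H$ with $F'\subseteq F\setminus D^n$ and $Q[F'_x]>0$.

Starting from $\cX\times\cK$ and applying this for $n=1,2,\dots$, we obtain a decreasing sequence of nonempty compact sets, the $n$-th of which is disjoint from $D^n$. A point in their intersection belongs to no $D^n$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFR15}
N.~L. Ackerman, C.~E. Freer, and D.~M. Roy.
\newblock On computability and disintegration.
\newblock arXiv:1509.02992, 2015.

\bibitem{BBP21}
D.~Bartl, M.~Beiglb\"ock, and G.~Pammer.
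\newblock The Wasserstein space of stochastic processes.
\newblock arXiv:2104.14245, 2021.

\bibitem{CoquetToldo05}
F.~Coquet and S.~Toldo.
\newblock Convergence of values in optimal stopping and convergence of optimal stopping times.
\newblock arXiv:math/0504318, 2005.

\bibitem{DM82}
C.~Dellacherie and P.~A. Meyer.
\newblock {\em Probabilities and Potential B}.
\newblock North-Holland, Amsterdam, 1982.

\bibitem{DubinsPitman80}
L.~E. Dubins and J.~Pitman.
\newblock A divergent, two-parameter, bounded martingale.
\newblock {\em Proc. Amer. Math. Soc.}, 78:414--416, 1980.

\bibitem{Dugundji51}
J.~Dugundji.
\newblock An extension of Tietze's theorem.
\newblock {\em Pacific J. Math.}, 1:353--367, 1951.

\bibitem{JS03}
J.~Jacod and A.~N. Shiryaev.
\newblock {\em Limit Theorems for Stochastic Processes}.
\newblock Springer, Berlin, 2nd edition, 2003.

\bibitem{JMP89}
A.~Jakubowski, J.~M\'emin, and G.~Pag\`es.
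\newblock Convergence en loi des suites d'int\'egrales stochastiques sur l'espace $D^1$ de Skorokhod.
\newblock {\em Probab. Theory Related Fields}, 81:111--137, 1989.

\bibitem{Kechris95}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, New York, 1995.

\bibitem{Kiiski17}
M.~Kiiski.
\newblock The Riesz representation theorem and weak$^*$ compactness of semimartingales.
\newblock arXiv:1707.09382, 2017.

\bibitem{LiuNeufeld19}
C.~Liu and A.~Neufeld.
\newblock Compactness criterion for semimartingale laws and semimartingale optimal transport.
\newblock {\em Trans. Amer. Math. Soc.}, 372:187--231, 2019.

\bibitem{Lochowski17}
R.~M. \L ochowski.
\newblock Quadratic variation of a c\`adl\`ag semimartingale as a.s.\ limit of the normalized truncated variations.
\newblock arXiv:1708.00732, 2017.

\bibitem{NN14}
A.~Neufeld and M.~Nutz.
\newblock Measurability of semimartingale characteristics with respect to the probability law.
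\newblock {\em Stochastic Process. Appl.}, 124:3819--3845, 2014. arXiv:1312.1624.

\bibitem{NN17}
A.~Neufeld and M.~Nutz.
\newblock Nonlinear L\'evy processes and their characteristics.
\newblock {\em Trans. Amer. Math. Soc.}, 369:69--95, 2017.

\bibitem{PRS26}
D.~Possama\"i, M.~Rodrigues, and A.~Saplaouras.
\newblock Aggregation of value processes for semi-martingale BSDEs with jumps.
\newblock arXiv:2609.25126, 2026.

\bibitem{Stricker85}
C.~Stricker.
\newblock Lois de semimartingales et crit\`eres de compacit\'e.
\newblock In {\em S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math.~1123. Springer, Berlin, 1985.

\end{thebibliography}

\end{document}
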